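\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\pd}{\partial}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\CV}{\mathcal V}
\newcommand{\CA}{\mathcal A}
\newcommand{\CO}{\mathcal O}
\newcommand{\sK}{\mathsf K}
\newcommand{\sR}{\mathsf R}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sO}{\mathsf O}
\newcommand{\sE}{\mathsf E}
\newcommand{\sP}{\mathsf P}
\newcommand{\BD}{\mathsf{BD}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\OS}{OS}
\DeclareMathOperator{\Conf}{Conf}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
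\numberwithin{equation}{subsection}

\title[$E_3$-algebras from raviolo vertex algebras]{$E_3$-algebras and quantized Higgs branches from Superconformal Raviolo Vertex Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lift the 2-shifted Poisson structures on the Higgs and Coulomb branches of an $N=2$ superconformal raviolo vertex algebra to $E_3$-structures on its twists. No BPS bound is needed, and every $E_3$-algebra arises in this way. For chain-level raviolo vertex algebras we obtain an equivalence between twisted algebras and $E_3$-algebras, and show that rotational symmetry quantizes the two branches.
\end{abstract}

\maketitle
\tableofcontents

The local operators of a three-dimensional topological field theory carry more structure than is visible in cohomology. On cochains they form an $E_3$-algebra, whose two simplest operations are a product and a Poisson bracket of degree $-2$ \cite{descent}. For the $A$ and $B$ twists of an $\mathcal N=4$ theory these two operations describe the Coulomb and Higgs branches. The full structure, together with rotational symmetry, accounts for the quantization of the branches in an $\Omega$-background \cite{Yagi,descent}.

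Garner, Raghavendran and Williams \cite{GRW} recovered the product and the bracket from the holomorphic-topological twist, using the raviolo vertex algebras of \cite{GW}. Their main result, Theorem 3.1.2, says that the Higgs branch primary operators of an $N=2$ superconformal raviolo vertex algebra $\CV$ satisfying a BPS bound form a 2-shifted Poisson algebra $A_H[\CV]$. Their Theorem 3.3.4 puts the same kind of structure on the cohomology of the $B$-twist $\CV_B$. They expect an enhancement to an $E_3$-structure once a chain-level theory is available, and they leave open when the map $A_H[\CV]\to H^\bullet(\CV_B)$ is an isomorphism.

There are results of this kind in neighboring formalisms. For ordinary vertex algebras the analogous problem was posed by Lian and Zuckerman \cite{LZ}; see e.g.\ \cite{GGT}. Elliott and Safronov \cite{ES} construct $E_n$-algebras from topologically twisted factorization algebras. Closest to our chain-level results is the work of Butson \cite{Butson}, which relates translation-equivariant factorization algebras to little disks algebras, and rotation-equivariant ones to quantizations. We know of no comparison that makes these theorems apply to raviolo vertex algebras, and we do not use them. On the raviolo side, Alfonsi, Kim and Young \cite{AKY} built the cochain model of configuration space on which we rely. Li, Yang and Zhou \cite{LYZ} computed the holomorphic-topological cohomology of the configuration spaces of $\C\times\R$ and showed that their cochains are not formal. One should therefore distinguish dg raviolo vertex algebras from their chain-level counterparts, and we treat both.

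In this paper we prove the expected enhancement and show that it is optimal. Our main results are Theorems \ref{thm:strict} and \ref{thm:chain}. The first says that the complex $\CV_B$ is naturally an $E_3$-algebra for \emph{every} $N=2$ superconformal raviolo vertex algebra, with or without superpotential, inducing the product and bracket of \cite{GRW}. It assumes no BPS bound and no finiteness. The second proves the same for chain-level raviolo vertex algebras, where it gives an equivalence of homotopy categories. Conversely, every $E_3$-algebra is the $B$-twist of a dg $N=2$ superconformal raviolo vertex algebra (Theorem \ref{thm:realize}). We also settle the comparison question: $A_H[\CV]\to H^\bullet(\CV_B)$ is an isomorphism exactly when all operators of vanishing Higgs branch spin are Higgs branch primaries (Proposition \ref{prop:compare}).

The two settings differ once rotations are included. If $\CV$ satisfies the BPS bound, has a chain model, and its operators of vanishing Higgs branch spin are bosonic, then $A_H[\CV]$ has a deformation quantization (Corollary \ref{cor:quantize}). For the free hypermultiplet this is the Weyl algebra. Without a chain model the conclusion can fail. Quantizability in fact characterizes the bosonic cohomology rings of rotation-equivariant twisted chain-level algebras. We do not prove that the algebras in this last converse can be given a stress tensor.

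Section \ref{sec:prelim} collects conventions. Section \ref{sec:strict} treats the raviolo vertex algebras of \cite{GW}, Section \ref{sec:chain} their chain-level version, and Section \ref{sec:quant} quantization. We discuss only Higgs branches and $B$-twists. The mirror automorphism gives the corresponding statements for Coulomb branches and $A$-twists.

\section{Raviolo Vertex Algebras and Operads}
\label{sec:prelim}

This section fixes notation and recalls the results we use. Vector spaces are over $\C$. They carry a real-valued degree and an independent parity $|a|$, bosonic or fermionic, and only the parity produces signs. Commutators are graded.

\subsection{Raviolo vertex algebras}
By Theorem 3.5.5 of \cite{GW}, raviolo vertex algebras are the same as 1-shifted Poisson vertex algebras. Thus $\CV$ is a unital commutative algebra, graded by $R$-charge, with an even derivation $\pd$ and odd brackets $\ell_n(a,b)=a_{(n)}b$, $n\ge0$, of degree $-1$. For fixed $a,b$ these vanish for $n\gg0$. With the signs of \cite{GRW}, the axioms are:
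\begin{itemize}
\item[(R1)] $[\pd,a_{(n)}]=(\pd a)_{(n)}=-n\,a_{(n-1)}$;
\item[(R2)] $b_{(n)}a=(-1)^{|a||b|}\sum_{l\ge0}\frac{(-1)^{n+l}}{l!}\pd^l(a_{(n+l)}b)$;
\item[(R3)] $[a_{(m)},b_{(n)}]=(-1)^{|a|+1}\sum_k\binom mk(a_{(k)}b)_{(m+n-k)}$;
\item[(R4)] $a_{(n)}$ is a derivation of the product.
\end{itemize}
A \emph{derivation} of $\CV$ is a derivation of the product and of all the $\ell_n$ that commutes with $\pd$. Zero modes $a_{(0)}$ are examples. A space $N$ with an odd graded-symmetric pairing of degree $-1$ generates a \emph{free field algebra} $\Sym(\C[\pd]\otimes N)$, in which $x_{(n)}y=\delta_{n,0}(x,y)$ for $x,y\in N$.

We call $\CV$ \emph{twisted} if it is equipped with odd derivations $D$ and $\theta$, of degrees $1$ and $-1$, such that
\[ D^2=0,\qquad\theta^2=0,\qquad[D,\theta]=\pd. \]

\subsection{Superconformal structures}
An $N=2$ superconformal structure consists of fermions $\Gamma,\sigma$ and bosons $Q^\pm$, all of $R$-charge $1$, with the OPEs of Section 2.1 of \cite{GRW}. The nonzero commutators of the modes $G_m=\Gamma_{(m)}$, $S_m=\sigma_{(m)}$ and $\theta^\pm_m=Q^\pm_{(m)}$ are
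\begin{equation}\label{eq:N2}
\begin{gathered}
{}[G_m,G_n]=(m-n)G_{m+n-1},\qquad[G_m,S_n]=-nS_{m+n-1},\\
[G_m,\theta^\pm_n]=(\tfrac m2-n)\theta^\pm_{m+n-1},\qquad[S_m,\theta^\pm_n]=\pm\theta^\pm_{m+n},\\
[\theta^+_m,\theta^-_n]=G_{m+n}+\tfrac12(m-n)S_{m+n-1}.
\end{gathered}
\end{equation}
Here $G_0=\pd$, while $G_1$ and $S_0$ define gradings by spin $j$ and $S$-charge $q$. The \emph{BPS bound} is the condition $j\ge|q|/2$. In a \emph{dg} superconformal algebra there is also a square-zero odd derivation $d$ of $R$-charge $1$ that kills $\Gamma,\sigma,Q^\pm$. A superpotential $W$ gives $d=W_{(0)}$.

Put $D_B=\theta^+_0$, $\theta=\theta^-_0$, $\delta=\theta^-_1$ and $D=d+D_B$. The \emph{$B$-twist} $\CV_B$ is the twisted raviolo vertex algebra $(\CV,D,\theta)$, graded by the sum of $R$-charge and $S$-charge. The \emph{Higgs branch spin} is $j_B=j-q/2$, and we write $\CV^{(0)}$ for the subspace where it vanishes. Since $[D,\delta]=j_B$, the inclusion $\CV^{(0)}\to\CV_B$ is a quasi-isomorphism. Under the BPS bound, Corollary 2.2.3 of \cite{GRW} identifies the Higgs branch primaries as
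\begin{equation}\label{eq:AH}
A_H[\CV]=\CV^{(0)}\cap\ker D_B\cap\ker\delta.
\end{equation}
Both Poisson brackets in \cite{GRW} are the antisymmetrization of
\begin{equation}\label{eq:beta}
\beta(a,b)=(\theta a)_{(0)}b.
\end{equation}

\subsection{Operads}
\label{sec:operads}
Our operads are $\Z$-graded dg operads indexed by finite sets $I$, including the empty set, so our algebras are unital. Let $\sP_3$ be the operad of 2-shifted Poisson algebras. It is the homology of the little 3-disks operad \cite{Cohen}, and that operad is formal \cite{Kontsevich,LV}. We fix once and for all a cofibrant operad $\sE_3$ with quasi-isomorphisms to the chains on the little 3-disks and to $\sP_3$. An \emph{$E_3$-algebra} is an algebra over $\sE_3$.

We use two facts from \cite{Hinich}, valid in characteristic zero and unaffected by our extra gradings. Maps out of a cofibrant operad lift along surjective quasi-isomorphisms. A quasi-isomorphism of operads induces an equivalence between their homotopy categories of algebras. We also use the following standard form of the principle that purity implies formality, cf.\ \cite{CH}.

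\begin{lemma}\label{lem:purity}
Let $\sO=\bigoplus_k\sO\langle k\rangle$ be a decomposition of a dg operad into subcomplexes, with $k$ additive under composition. Suppose $H(\sO\langle k\rangle)$ lies in degree $-2k$. Then $\tau\sO=\bigoplus_k\tau_{\le-2k}\sO\langle k\rangle$ is a suboperad, and $\sO\hookleftarrow\tau\sO\twoheadrightarrow H(\sO)$ are quasi-isomorphisms of operads.
\end{lemma}

\begin{proof}
The truncation $\tau_{\le-2k}$ keeps the cocycles of degree $-2k$ and everything of lower degree. A composite of two such elements reaches the top degree only if both are cocycles of top degree. So $\tau\sO$ is a suboperad, and taking the classes of top-degree cocycles respects composition. Both maps are quasi-isomorphisms by hypothesis.
\end{proof}

Finally, suppose $\sO$ has a closed unary operation $\pd$ with $\pd\circ\varphi=\sum_i\varphi\circ_i\pd$ for all $\varphi$. Let $\sO^\tw$ be obtained by adjoining a unary operation $\theta$ of degree $-1$ with
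\[ \theta^2=0,\qquad\theta\circ\varphi=(-1)^{|\varphi|}\sum_i\varphi\circ_i\theta,\qquad d\theta=\pd. \]
Then $\sO^\tw(I)=\sO(I)\otimes\Lambda[\theta_i:i\in I]$, where $\theta_i$ acts on the $i$th input. Our operads will also be graded by a \emph{weight}, for which $\pd$ and $\theta$ have weight $1$. We write $\sO^\tw_0$ for the suboperad of weight zero.

\section{Topological Twists as $E_3$-Algebras}
\label{sec:strict}

In this section we describe the operations present on every raviolo vertex algebra, and show that twisting turns them into a model for $\sE_3$.

\subsection{The operad of raviolo vertex algebras}
The sum in (R2) is finite on given inputs but not uniformly so, and we must allow for this. Give the unit and the product weight $0$, give $\pd$ weight $1$, and give $\ell_n$ weight $-n-1$. By a \emph{tuple} we mean a raviolo vertex algebra together with homogeneous elements $(a_i)_{i\in I}$.

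Let $\sK(I)_w^{-k}$ consist of the families of maps $\varphi:\CV^{\otimes I}\to\CV$, one for each $\CV$, with the following property. On any finite set of tuples, $\varphi$ agrees with some linear combination of composites of the basic operations having weight $w$ and containing $k$ brackets. This property is preserved by composition, so the spaces $\sK(I)=\bigoplus_{w,k}\sK(I)_w^{-k}$ form an operad with zero differential.

A derivation of $\CV$ is a derivation of every $\varphi\in\sK$, since each instance of the Leibniz rule involves finitely many tuples. Hence every twisted raviolo vertex algebra is a $\sK^\tw$-algebra.

Order $I$. A \emph{shape} is a partition of $I$ together with an enumeration $B=(b_1,\dots,b_p)$ of each block that ends with its largest element. We call $b_p$ the \emph{root} of $B$. There are $|I|!$ shapes. A \emph{standard monomial} is an operation
\[ m(a)=\pm\prod_B\pd^{s_B}\big(a_{b_1(n_{b_1})}\cdots a_{b_{p-1}(n_{b_{p-1}})}a_{b_p}\big), \]
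where $\pm$ is the Koszul sign. It is specified by a shape, an integer $n_i\ge0$ for each non-root $i$, and an integer $s_B\ge0$ for each block. Only finitely many standard monomials of a given weight are nonzero on a given tuple. So every series of standard monomials of fixed weight lies in $\sK$.

\begin{lemma}\label{lem:basis}
Every element of $\sK(I)_w$ is uniquely a series $\sum c_mm$ in the standard monomials of weight $w$. It is determined by its values on free field algebras.
\end{lemma}

\begin{proof}
On a finite set of tuples, any composite agrees with a finite combination of standard monomials of the same weight and degree. Indeed, (R2) and (R4) move products outside of brackets, and (R1) does the same for $\pd$. Within an iterated bracket, (R2) moves the largest index to the right at every level. Then (R3), solved for $(a_{(k)}b)_{(n)}$, removes brackets from left arguments. The sums coming from (R2) can be truncated simultaneously on finitely many tuples.

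Next we attach a test tuple $x^m$ to each standard monomial $m$. Take free fields with a dual pair $e_i,e_i^*$ for each non-root $i$ and a central generator $c_B$ for each block. For $B=(b_1,\dots,b_p)$ put
\[ x^m_{b_l}=\pd^{n_{b_l}}(e_{b_{l-1}}e^*_{b_l})\quad(l<p),\qquad x^m_{b_p}=e_{b_{p-1}}c_B, \]
with $e_{b_0}=1$. Let $\lambda_m$ extract the coefficient of $\prod_B\pd^{s_B}c_B$. We claim that
\begin{equation}\label{eq:dual}
\lambda_m\big(m'(x^m)\big)\ne0\iff m'=m.
\end{equation}
Each bracket contracts exactly one dual pair between its two arguments, and $\lambda_m$ sees only terms in which all pairs are contracted. The pairs link each block of $m$ into a path ending at its root. This forces $m'$ to have the same blocks and the same enumerations as $m$. Now $(\pd^nu)_{(n')}$ vanishes for $n'<n$ and is otherwise a nonzero multiple of $u_{(n'-n)}$. Polynomials in undifferentiated generators have only a zeroth bracket. This forces $n_i'=n_i$, and then $s_B'=s_B$. For $m'=m$ the coefficient is nonzero, which proves the claim.

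Given $\varphi\in\sK(I)_w$, put $c_m=\lambda_m(\varphi(x^m))/\lambda_m(m(x^m))$. Fix a tuple $a$, and let $\Sigma$ be the finite set of standard monomials of weight $w$ that are nonzero on $a$. Choose a finite combination of standard monomials agreeing with $\varphi$ on $a$ and on $x^m$ for all $m\in\Sigma$. By \eqref{eq:dual} its coefficient at each $m\in\Sigma$ is $c_m$. Hence $\varphi(a)=\sum c_mm(a)$. Uniqueness and the last assertion also follow from \eqref{eq:dual}.
\end{proof}

\subsection{The $E_3$-structure}
We can now prove our first main result.

\begin{theorem}\label{thm:strict}
There is a quasi-isomorphism of operads $\sE_3\to\sK^\tw$ with image in $\sK^\tw_0$ which, on cohomology, sends the product to the product and the bracket to $\beta$. Thus every twisted raviolo vertex algebra is functorially an $E_3$-algebra.

In particular, the $B$-twist of any dg $N=2$ superconformal raviolo vertex algebra is an $E_3$-algebra, whose cohomology is the 2-shifted Poisson algebra of \cite{GRW}.
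\end{theorem}

\begin{proof}
We first compute $H(\sK^\tw)$. The complex $\sK^\tw(I)$ is the Koszul complex of the commuting operators $\pd_i:\varphi\mapsto\varphi\circ_i\pd$. Fix a shape. By (R1), for a non-root $i$ the operator $\pd_i$ multiplies a standard monomial by $-n_i$ and lowers $n_i$ by one. The operator $\sum_{i\in B}\pd_i$ raises $s_B$ by one. So each shape spans a direct summand of $\sK^\tw(I)$.

In this summand, take as odd generators the $\theta_i$ for non-roots $i$ and the sums $\theta_B=\sum_{i\in B}\theta_i$. Let $\nu_i,\nu_B\in\{0,1\}$ be their exponents. The differential preserves the nonnegative integers
\[ \alpha_i=n_i+1-\nu_i,\qquad\gamma_B=s_B+\nu_B, \]
and the weight is $\sum\gamma_B-\sum\alpha_i$. By Lemma \ref{lem:basis}, each weight space is a direct product of finite-dimensional complexes indexed by $(\alpha,\gamma)$.

Each of these is a tensor product, with one factor for each $\alpha_i$ and each $\gamma_B$. The factor for $\alpha_i>0$ is $\C\xrightarrow{-\alpha_i}\C$, and the factor for $\gamma_B>0$ is $\C\xrightarrow{1}\C$. Only $(\alpha,\gamma)=0$ therefore contributes to cohomology. It follows that $H(\sK^\tw(I))$ has weight zero, with a basis indexed by shapes:
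\begin{equation}\label{eq:classes}
\pm\prod_B\beta\big(a_{b_1},\beta(a_{b_2},\dots\beta(a_{b_{p-1}},a_{b_p})\dots)\big).
\end{equation}

We next check the Poisson relations. The operation $\beta$ is closed because $(\pd a)_{(0)}=0$, and $\beta(a,-)$ is a derivation of the product by (R4). From $\theta^2=0$ we get $\theta\beta(a,b)=(-1)^{|a|}(\theta a)_{(0)}\theta b$. So (R3) gives the Jacobi identity
\[ [\beta(a,-),\beta(b,-)]=\beta(\beta(a,b),-). \]
By (R2) and the Leibniz rule for $\theta$, we have $\beta+\beta^\op=-\theta\circ\ell_0+\pd\circ\psi$ for some $\psi\in\sK^\tw$. This cocycle has no component with $\gamma=0$, so it is exact. We obtain a morphism $\sP_3\to H(\sK^\tw)$. It sends the usual basis of $\sP_3(I)$ to \eqref{eq:classes}, and is therefore an isomorphism.

Finally, grade $\sK^\tw_0$ by the number $k$ of brackets. A class \eqref{eq:classes} with $k$ brackets has degree $-2k$, so Lemma \ref{lem:purity} gives quasi-isomorphisms
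\[ \sK^\tw\hookleftarrow\sK^\tw_0\hookleftarrow\tau\sK^\tw_0\twoheadrightarrow\sP_3. \]
Lifting $\sE_3\to\sP_3$ to $\tau\sK^\tw_0$ gives the required map.
\end{proof}

\subsection{The Higgs branch chiral ring}
The role of the BPS bound is to make this $E_3$-structure strict.

\begin{proposition}\label{prop:strictBPS}
Let $\CV$ be a dg $N=2$ superconformal raviolo vertex algebra on which $j_B\ge0$. Then $(\CV^{(0)},D)$ is a dg $\sP_3$-algebra with bracket $\beta$, and $\CV^{(0)}\to\CV_B$ is a quasi-isomorphism of $E_3$-algebras. Under the BPS bound, $A_H[\CV]$ is a dg $\sP_3$-subalgebra of $\CV^{(0)}$.
\end{proposition}

The last assertion recovers Theorem 3.1.2 of \cite{GRW}.

\begin{proof}
An operation of weight $w$ raises $j_B$ by $w$, so $\sK^\tw_0$ preserves $\CV^{(0)}$. Apply a monomial of type $(\alpha,\gamma)$ and weight zero to elements of $\CV^{(0)}$. Before $\pd^{s_B}\theta^{\nu_B}$ is applied, the iterated bracket of a block $B$ has $j_B=-\sum_{i\in B}\alpha_i$. The result therefore vanishes unless $\alpha=0$, in which case $\gamma=0$ too. Thus $\tau\sK^\tw_0$ acts on $\CV^{(0)}$ through its quotient $\sP_3$.

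Both $D_B$ and $\delta$ are derivations of the product, and $D_B$ is a derivation of $\beta$. By (R3) we have $[\delta,\ell_0](a,b)=-(\theta a)_{(1)}b$. As $\theta^2=[\delta,\theta]=0$, it follows that $\delta$ is also a derivation of $\beta$. Now use \eqref{eq:AH}.
\end{proof}

Proposition 3.3.5 of \cite{GRW} gives a sufficient condition for the chiral ring to agree with the cohomology of the twist. It is also necessary.

\begin{proposition}\label{prop:compare}
Let $\CV$ be an $N=2$ superconformal raviolo vertex algebra satisfying the BPS bound. The map $A_H[\CV]\to H^\bullet(\CV_B,D_B)$ is injective if and only if $D_B$ vanishes on $\CV^{(0)}$. It is bijective if and only if $A_H[\CV]=\CV^{(0)}$.
\end{proposition}

\begin{proof}
On $\CV^{(0)}$ the operators $D_B$ and $\delta$ anticommute and square to zero. Suppose the map is injective and let $y\in\CV^{(0)}$. Then $\delta D_By=-D_B\delta y$ is an exact element of $A_H[\CV]$, so it vanishes. Hence $D_By$ is itself an exact element of $A_H[\CV]$, and it vanishes too. Conversely, if $D_B=0$ on $\CV^{(0)}$, the map is the inclusion $A_H[\CV]\subset\CV^{(0)}$. Both claims follow.
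\end{proof}

This corrects the Coulomb branch half of Proposition 3.3.7 of \cite{GRW}, on the perturbative vector multiplet. By the OPEs listed there, the exact operator $\phi=Q^-_{(0)}c$ is a Coulomb branch primary with superpartner $\pd c$. So the comparison map is not injective in that example.

\subsection{Realizing Poisson algebras and $E_3$-algebras}
We now show that Theorem \ref{thm:strict} is optimal, in that the $E_3$-algebras it produces are arbitrary. A \emph{bigraded dg $\sP_3$-algebra} is a $\sP_3$-algebra $A$ graded by $R$-charge and $S$-charge $(r,q)$, with bracket of bidegree $(-1,-1)$. It has anticommuting differentials $d_A$ and $D_A$, of bidegrees $(1,0)$ and $(0,1)$, which are derivations of both operations.

\begin{theorem}\label{thm:realize}
\begin{itemize}
\item[1)] For every bigraded dg $\sP_3$-algebra $A$ there is a dg $N=2$ superconformal raviolo vertex algebra $\CV(A)$ with $j_B\ge0$ and
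\[ (\CV(A)^{(0)},d,D_B,\delta)=(A,d_A,D_A,0) \]
as $\sP_3$-algebras. It satisfies the BPS bound if $q\ge0$ on $A$.
\item[2)] Every $E_3$-algebra is quasi-isomorphic to the $B$-twist of a dg $N=2$ superconformal raviolo vertex algebra satisfying the BPS bound.
\end{itemize}
\end{theorem}

In particular, every bigraded $\sP_3$-algebra with $q\ge0$ is a Higgs branch chiral ring. The construction is a shifted supersymmetric version of the Poisson vertex structure on an arc space \cite{Arakawa,EHZ}, with the superconformal currents adjoined.

\begin{proof}
1) Let $\zeta$ be odd, and give $\mathfrak a=\C[z^{\pm1},\zeta]\otimes A$ the Lie bracket induced by that of $A$. The operator $E=q-1$ on $A$ is a derivation of the bracket. Put $N=\zeta\pd_\zeta$ and $X_m=z^m\pd_z-mz^{m-1}E$. For $m\in\Z$ define derivations of $\mathfrak a$ by
\begin{align*}
G_m&=-z^m\pd_z+\tfrac m2z^{m-1}(E-N),&S_m&=z^m(E+N),\\
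\theta^+_m&=\zeta X_m+z^mD_A,&\theta^-_m&=-z^m\pd_\zeta.
\end{align*}
Using $[E,D_A]=D_A$, $[N,\zeta]=\zeta$ and $\zeta N=0$, one finds
\begin{align*}
[X_m,z^nD_A]&=(n-m)z^{m+n-1}D_A,&[S_m,\zeta X_n]&=\zeta X_{m+n},\\
[\zeta X_m,z^n\pd_\zeta]&=z^nX_m+nz^{m+n-1}N,&[G_m,\zeta X_n]&=(\tfrac m2-n)\zeta X_{m+n-1}.
\end{align*}
These give $[\theta_m^+,\theta_n^+]=0$ and the relations \eqref{eq:N2} involving $\theta^+$. The other relations are immediate. So the centerless $N=2$ algebra acts on $\mathfrak a$.

The semidirect product is spanned by the modes of mutually local formal distributions $\Gamma,\sigma,Q^\pm$ and $a,\Psi_a$ for $a\in A$, where
\[ a_{(n)}=z^n\zeta\otimes a,\qquad\Psi_{a,(n)}=z^n\otimes a. \]
These span a Lie conformal superalgebra, free over $\C[\pd]$, cf.\ \cite{Kac}. Reverse its parity and take the symmetric algebra $\widetilde\CV$, with brackets read off from (R3) and extended by the Leibniz rule. This is an $N=2$ superconformal raviolo vertex algebra of central charge zero. Since $d_A$ commutes with the derivations above in the graded sense, it induces a differential $d$ on $\widetilde\CV$. The only modes of generators acting nontrivially on $a\in A$ are
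\begin{gather*}
G_0a=\pd a,\qquad\theta a=\Psi_a,\\
G_1a=\tfrac q2a,\qquad S_0a=qa,\qquad\theta^+_0a=D_Aa,\qquad\Psi_{b,(0)}a=\{b,a\}.
\end{gather*}

Let $J_0$ be the kernel of the multiplication map $\Sym(A)\to A$. Let $J\subset\widetilde\CV$ be the ideal, for the commutative product, generated by $\C[\pd,\theta]J_0$. Every nonnegative mode of a generator, other than $\pd$ and $\theta$, acts on $A$ by a derivation of its product, and so preserves $J_0$. By the Poincar\'e--Birkhoff--Witt theorem, with $\pd$ and $\theta$ ordered to the left, all these modes preserve $\C[\pd,\theta]J_0$. By (R1), (R2) and (R4), $J$ is then an ideal for all the brackets. It is also stable under $d$. Set $\CV(A)=\widetilde\CV/J$.

The elements of $A$ have $j_B=0$, and all other generators of the commutative algebra $\widetilde\CV$ have $j_B>0$. Hence $\CV(A)^{(0)}=\Sym(A)/J_0=A$, and the displayed formulas identify its structure. On $\pd^ka$ and $\pd^k\Psi_a$ the value of $j+q/2$ is $k+q(a)$, and on the remaining generators it is positive. This gives the BPS bound when $q\ge0$ on $A$.

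2) By Section \ref{sec:operads} we may start from a dg $\sP_3$-algebra $(P,d_P)$. Place it in $S$-charge zero. Adjoin a central boson $t$ of bidegree $(-1,1)$ and a central fermion $\xi$ of bidegree $(-1,0)$, and put
\[ A=(\C\oplus tP[t])\otimes\Lambda[\xi],\qquad d_A=d_P-\pd_\xi,\qquad D_A=t\pd_\xi. \]
The bracket $\{t^ka,t^lb\}=t^{k+l-1}\{a,b\}$ has bidegree $(-1,-1)$, and $q\ge0$ on $A$. Multiplication by $t-1$ on $\C\oplus tP[t]$ is injective with cokernel $P$. So setting $t=1$ and $\xi=0$ is a quasi-isomorphism of dg $\sP_3$-algebras $(A,d_A+D_A)\to P$. Now apply 1) and Proposition \ref{prop:strictBPS}.
\end{proof}

\section{Chain-Level Raviolo Vertex Algebras}
\label{sec:chain}

The fields of \cite{GW} have coefficients in the cohomology of the raviolo. In this section we replace cohomology by cochains, for any number of points.

\subsection{The raviolo operad}
Let $\Ord(I)$ be the set of total orders on $I$. For a nonempty subset $T\subset\Ord(I)$, let $\Delta_T$ be the simplex with vertex set $T$. Let $U_T\subset\C^I$ be the complement of those hyperplanes $z_i=z_j$ for which two members of $T$ order $i,j$ differently.

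Suppose we have complexes $F(T)$ with compatible maps $F(T)\to F(T')$ for $T\subset T'$. The Thom--Sullivan complex $\Th F$ consists of the compatible families of $F(T)$-valued polynomial forms on the $\Delta_T$. Integration is a quasi-isomorphism from $\Th F$ to the \v Cech complex $\bigoplus_TF(T)[1-|T|]$ \cite{Navarro}. In particular $\Th$ preserves quasi-isomorphisms. We consider the commutative dg algebras
\[ \CA(I)=\Th\CO(U_T),\qquad\Omega(I)=\Th\Omega^\bullet(U_T)=\CA(I)[dz_i:i\in I], \]
built from algebraic functions and forms. The algebra $\CA(I)$ is the model of \cite{AKY} for the derived functions on the raviolo configuration space. Both are graded by weight, with $z_i$ and $dz_i$ of weight $1$.

Let $v_{ij}=1-v_{ji}$ be the sum of the barycentric coordinates of the orders in which $i$ precedes $j$. The role of $\Omega^0_{z_i-z_j}$ is played by the cocycle
\[ P_{ij}=P_{ji}=\frac{dv_{ij}}{z_i-z_j}\in\CA(I). \]

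For $j\in I$ write $I\circ_jJ=(I\setminus j)\sqcup J$. Substitution of orders, extended bilinearly, gives maps $\Delta_T\times\Delta_{T'}\to\Delta_{T\circ_jT'}$. Pull forms back along these maps, substitute $z_a\mapsto z_j+z_a$ for $a\in J$, and expand each $(z_j+z_a-z_i)^{-1}$ for small $z_a$. For $a,b\in J$ and $i,i'\in I\setminus j$ this sends
\begin{equation}\label{eq:v}
v_{ab}\mapsto1\otimes v_{ab},\qquad v_{ai}\mapsto v_{ji}\otimes1,\qquad v_{ii'}\mapsto v_{ii'}\otimes1.
\end{equation}
A pole along $z_i=z_j$ is allowed on $\Delta_T$ exactly when $v_{ij}$ is nonconstant there, so the conditions on poles are preserved. Each bihomogeneous component of the expansion is a finite sum. We obtain chain maps
\begin{equation}\label{eq:expand}
\Omega(I\circ_jJ)_{w+w'}\to\Omega(I)_w\otimes\Omega(J)_{w'},
\end{equation}
and likewise for $\CA$. They are equivariant and coassociative, because substitution of orders and iterated Taylor expansion are. Hence the duals
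\[ \sR(I)=\bigoplus_w(\CA(I)_w)^* \]
form a dg operad, with $d\varphi=-(-1)^{|\varphi|}\varphi\circ d$. In arity one we have $\CA=\C[z]$. The identity of $\sR$ is evaluation at $0$, and $\pd$ is the coefficient of $z$. One has $\varphi\circ_i\pd=\varphi\circ\pd_{z_i}$ and $\pd\circ\varphi=\sum_i\varphi\circ_i\pd$.

We define a \emph{chain-level raviolo vertex algebra} to be an $\sR$-algebra, and a \emph{twisted} one to be an $\sR^\tw$-algebra. The latter is an $\sR$-algebra $(V,D)$ with a square-zero derivation $\theta$ such that $[D,\theta]=\pd$.

For example, suppose a complex $V$ has symmetric chain maps
\[ Y_I:V^{\otimes I}\to\prod_w\CA(I)_w\otimes V, \]
its multipoint operator products. Suppose that $Y_{\{1\}}(a)|_{z=0}=a$ and that the expansion of $Y_{I\circ_jJ}$ is $Y_I\circ_jY_J$. Then $V$ is an $\sR$-algebra, with $\varphi$ acting as $(\varphi\otimes1)Y_I$. Our definition imposes no bound on poles. By Section \ref{sec:operads}, relaxing it up to coherent homotopy gives the same homotopy category.

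We need a few binary operations. For $f\in\CA(\{1,2\})$, $v=v_{12}$ and $n\ge-1$, put
\[ \star(f)=f|_{v=1}(0,0),\qquad\ell_n(f)=\operatorname{Res}_{z_1=0}\,z_1^n\int_0^1f|_{z_2=0}. \]
The product $\star$ is closed, unital and strictly associative, since its iterates evaluate at a vertex and at $z=0$. As $f$ is regular at $v=0$ and $v=1$, Stokes' formula gives
\begin{equation}\label{eq:stokes}
d\ell_n=0\quad(n\ge0),\qquad d\ell_{-1}=\star-\star^\op.
\end{equation}
As in \eqref{eq:beta}, we put $\beta=\ell_0\circ_1\theta\in\sR^\tw$.

\subsubsection{Example: free fields}
\label{sec:wick}
Let $C$ be a commutative dg algebra and $V=C\otimes\Sym(\C[\pd]\otimes N)$. Suppose we are given translation-invariant cocycles $\langle x,y\rangle\in\CA(\{1,2\})\otimes C$, bilinear in $x,y\in N$ and compatible with degree and parity. Suppose they are graded symmetric under exchanging both $x,y$ and the two points. Extend them by $\langle\pd x,y\rangle=\pd_{z_1}\langle x,y\rangle$ and $\langle x,\pd y\rangle=\pd_{z_2}\langle x,y\rangle$.

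Let $\Pi_{ij}$ be the $C$-linear biderivation that contracts the $i$th and $j$th inputs using this pairing at $(z_i,z_j,v_{ij})$. These operators are even and commute. Define $Y_I$ by Wick's formula
\[ Y_I=\mathrm{mult}\circ\prod_ie^{z_i\pd_i}\circ\exp\sum_{i<j}\Pi_{ij}. \]
By \eqref{eq:v}, Taylor's formula and the Leibniz rule, the expansion of $\sum_{a\in J}\Pi_{ai}$ is $\Pi_{ji}$ applied after $Y_J$. So $V$ is a chain-level raviolo vertex algebra. For $C=\C$ and $\langle x,y\rangle=(x,y)P_{12}$ its differential is zero, and $\star$, $\ell_n$ ($n\ge0$) and $\pd$ act as in the free field algebra.

\subsection{The twisted raviolo operad}
Our second main result is the following.

\begin{theorem}\label{thm:chain}
There is a quasi-isomorphism of operads $\sE_3\to\sR^\tw$ with image in $\sR^\tw_0$ which, on cohomology, sends the product to $\star$ and the bracket to $\beta$. Thus every twisted chain-level raviolo vertex algebra is an $E_3$-algebra, and this functor is an equivalence of homotopy categories.
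\end{theorem}

\begin{proof}
We first identify $\sR^\tw$ with the weight-graded dual of $\Omega$. That dual is an operad by \eqref{eq:expand}, and contains $\sR$ as the functionals that factor through $dz_i=0$. Let $\theta$ be the coefficient of $dz$ in arity one, and let $\iota_i$ be contraction with $\pd_{z_i}$. Then
\[ \varphi\circ_i\theta=\varphi\circ\iota_i,\qquad\theta\circ\varphi=(-1)^{|\varphi|}\sum_i\varphi\circ\iota_i,\qquad d\theta=\pd. \]
Since $\Omega(I)=\CA(I)[dz_i]$, this gives the identification.

Next we pass to logarithmic forms. Let $\OS(U_T)\subset\Omega^\bullet(U_T)$ be the $\C$-algebra generated by the forms $d\log(z_i-z_j)$ of the removed hyperplanes. By theorems of Brieskorn and Grothendieck \cite{Brieskorn,Grothendieck}, it maps quasi-isomorphically to both the algebraic and the smooth forms on $U_T$. Hence
\[ L(I)=\Th\OS(U_T)\subset\Omega(I)_0\subset\Omega(I) \]
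are quasi-isomorphisms. The expansion of a form $d\log(z_i-z_j)$ involves only nonnegative weights in $\Omega(J)$, and its component of weight zero follows the rule \eqref{eq:v}. The $(0,0)$ component of \eqref{eq:expand} therefore restricts to an algebra map $L(I\circ_jJ)\to L(I)\otimes L(J)$. So $\sL=L^*$ is an operad, and we have quasi-isomorphisms
\begin{equation}\label{eq:zigzag}
\sR^\tw\hookleftarrow\sR^\tw_0\twoheadrightarrow\sL.
\end{equation}

To compute $H(L(I))$, cover $\Conf_I(\C\times\R)$ by the open sets
\[ W_\rho=\{(z,t):\ t_i<t_j\text{ whenever }z_i=z_j\text{ and }i<_\rho j\},\qquad\rho\in\Ord(I). \]
The intersection $W_T=\bigcap_{\rho\in T}W_\rho$ projects onto $U_T$ with convex fibers. Any constant $t$ that increases along one order in $T$ gives a section, and $W_T$ retracts linearly onto it. Pullback and Mayer--Vietoris thus give quasi-isomorphisms of commutative dg algebras
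\[ L(I)\longrightarrow\Th\Omega^\bullet_{C^\infty}(W_T)\longleftarrow\Omega^\bullet_{C^\infty}(\Conf_I(\R^3)), \]
compatible with the maps that forget points.

For two points, $H(L)$ has basis $1$ and $d\log(z_1-z_2)\,dv_{12}$. The algebra $H^\bullet(\Conf_I(\R^3))$ is generated by the degree $2$ classes pulled back from pairs of points, and the little disks cocomposition acts on these classes by the rule \eqref{eq:v} \cite{Cohen,LV}. Hence $H(L(I))$ is generated by the classes of
\[ x_{ij}=d\log(z_i-z_j)\,dv_{ij}. \]
Our cocomposition is multiplicative and acts on the $x_{ij}$ by the same rule. So $H(\sL)\cong\sP_3$. As $\star(1)=1$ and $\beta(x_{12})=1$, we can normalize this isomorphism so that $\star$ and $\beta$ are the generators.

Finally, grade $L$ by the degree $k$ in the forms $d\log$. This grading is preserved by the differential and by cocomposition. The generators $x_{ij}$ have $k=1$ and degree $2$, so Lemma \ref{lem:purity} applies to $\sL$. Lift $\sE_3\to\sP_3$ to $\tau\sL\subset\sL$, and then along the surjection in \eqref{eq:zigzag}. The equivalence of homotopy categories follows from Section \ref{sec:operads}.
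\end{proof}

\subsection{Passing to cohomology}
The next result confirms that $\sR$ is a chain-level version of the theory in \cite{GW}. The computation of $H(\CA(I))$ in its proof is an algebraic counterpart of the one in \cite{LYZ}.

\begin{proposition}\label{prop:HR}
There is an isomorphism of operads $H(\sR)\cong\sK$ identifying the products, the brackets $\ell_n$ and the operators $\pd$.
\end{proposition}

\begin{proof}
We first bound the length of $H(\CA(I))$ as a module over the Weyl algebra of $\C^I$. Let $F_k\subset\CO(U_T)$ be spanned by the fractions whose denominators involve linear forms spanning a space of dimension at most $k$. We use the following description from \cite{DP}. The module $F_k/F_{k-1}$ is a direct sum of simple modules of delta functions, generated by $(l_1\cdots l_k)^{-1}$ as $\{l_1,\dots,l_k\}$ runs over the no-broken-circuit sets of the arrangement. The corresponding forms $d\log l_1\cdots d\log l_k$ are a basis of $\OS^k(U_T)$. In other words,
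\[ F_k/F_{k-1}\cong\bigoplus_X\mathcal D_X\otimes\OS_X(U_T). \]
Here $X$ runs over the diagonals of codimension $k$, $\mathcal D_X$ is the simple module of delta functions on $X$, and $\OS_X\subset\OS^k$ is spanned by the products whose hyperplanes meet in $X$. The isomorphism divides a form by a fixed volume form on $\C^I/X$, so it is natural in $T$. The spectral sequence of this filtration on the \v Cech complex gives
\[ \operatorname{length}H(\CA(I))\le\dim H(L(I))=|I|!. \]

Standard monomials make sense in $H(\sR)$. Apply Wick's formula to the test tuples of Lemma \ref{lem:basis}, and put $f_m=(1\otimes\lambda_m)Y_I(x^m)$. Up to a nonzero scalar,
\[ f_m=\prod_Bz_{b_p}^{s_B}\,\pd_{z_{b_1}}^{n_{b_1}}\cdots\pd_{z_{b_{p-1}}}^{n_{b_{p-1}}}\big(P_{b_1b_2}\cdots P_{b_{p-1}b_p}\big). \]
By \eqref{eq:dual}, $m'(f_m)\ne0$ exactly when $m'=m$. So the classes $[f_m]$ are linearly independent.

The class of $\prod_BP_{b_1b_2}\cdots P_{b_{p-1}b_p}$ is killed by each $\sum_{i\in B}\pd_{z_i}$. It is also killed by $z_i-z_j$ for $i,j$ in the same block, since $(z_i-z_j)P_{ij}=dv_{ij}$ is exact. Hence the $[f_m]$ of a fixed shape span a nonzero submodule. There are $|I|!$ shapes, so the $[f_m]$ form a basis of $H(\CA(I))$.

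Dually, $H(\sR(I))_w$ is the space of series in standard monomials of weight $w$. Such a series acts on a free field algebra term by term, because each weight component of $Y_I(a)$ is a finite sum. By Lemma \ref{lem:basis}, in each weight $H(\sR)$ and $\sK$ embed into the operations on free field algebras, with the same image. This gives the isomorphism.
\end{proof}

\section{Quantization of Higgs and Coulomb Branches}
\label{sec:quant}

So far we have lifted only $D$ and $\theta$ to the chain level. We now include the mode $\delta=Q^-_{(1)}$, which trivializes rotations.

\subsection{Rotation-equivariant algebras}
Let $\iota=\sum_iz_i\iota_i$ be contraction with the Euler field, and put $\kappa(\varphi)=(-1)^{|\varphi|}\varphi\circ\iota$. Under $z_a\mapsto z_j+z_a$, the sum of the two Euler fields maps to the Euler field. So $\kappa$ is an odd square-zero derivation of $\sR^\tw$. By Cartan's formula, $[d,\kappa]$ is the weight.

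We call a twisted chain-level algebra $(V,D,\theta)$ \emph{equivariant} if it has two further structures. The first is a grading $V=\bigoplus V^{(j_B)}$ that is preserved by $D$ and raised by $w$ under operations of weight $w$. The second is an odd operator $\delta$ of degree $-1$, preserving this grading, with
\begin{equation}\label{eq:ward}
\delta^2=0,\qquad[D,\delta]=j_B,\qquad[\delta,\varphi]=\kappa(\varphi)\quad(\varphi\in\sR^\tw).
\end{equation}
In terms of operator products, the last condition says that $[\delta,\theta]=0$ and that $\delta Y_I=\sum_iY_I\circ(\delta_i+z_i\theta_i)$. This is the Ward identity for the first mode of a field with zero mode $\theta$, cf.\ (R3).

Let $\eps$ be a boson of degree $2$. By \eqref{eq:ward}, the complex $(V^{(0)}[\eps],D+\eps\delta)$ is an algebra over the operad
\[ \sR_\eps=(\sR^\tw_0[\eps],\,d+\eps\kappa). \]
From the definitions, $\kappa(\star)=\kappa(\beta)=0$ and $\kappa(\ell_{-1})=-\beta$. With \eqref{eq:stokes} this gives
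\begin{equation}\label{eq:commutator}
\star-\star^\op=\eps\beta+(d+\eps\kappa)\ell_{-1}.
\end{equation}

Let $\BD_1$ be the operad of unital associative $\C[\eps]$-algebras with a Lie bracket of degree $-2$ that is a biderivation and satisfies $[a,b]_\star=\eps\{a,b\}$. Then $\BD_1/\eps=\sP_3$. The following is the raviolo counterpart of the description of circle-equivariant $E_3$-algebras in \cite{descent,Butson}.

\begin{theorem}\label{thm:BD}
The operad $\sR_\eps$ is quasi-isomorphic to $\BD_1$ over $\C[\eps]$, with $\star$ and $\beta$ corresponding to the generators. Under the resulting equivalence, every dg $\BD_1$-algebra corresponds to $V^{(0)}[\eps]$ for some equivariant $V$ with $j_B\ge0$.
\end{theorem}

\begin{proof}
The operator $\iota$ preserves $L$, so $\kappa$ descends to $\sL$. Put $\sL_\eps=(\sL[\eps],d+\eps\kappa)$. The complexes $\Omega(I)$ are bounded, so the $\eps$-adic filtrations are finite in each degree. Hence $\sR_\eps\to\sL_\eps$ is a quasi-isomorphism. Since $\sP_3$ lies in even degrees, $H(\sL_\eps)$ is free over $\C[\eps]$ and reduces to $\sP_3$ modulo $\eps$.

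By \eqref{eq:commutator}, the class of $\beta$ is the commutator of an associative product divided by $\eps$. It therefore satisfies the Jacobi and Leibniz identities, and we obtain a morphism $\BD_1\to H(\sL_\eps)$. In each arity this is a map of finitely generated graded modules, with free target, that is bijective modulo $\eps$. So it is an isomorphism.

Extend the grading $k$ of $\sL$ by giving $\eps$ the value $-1$. As $\kappa$ raises $k$ by one, the differential of $\sL_\eps$ preserves $k$, and $H(\sL_\eps\langle k\rangle)$ lies in degree $-2k$. The first assertion now follows from Lemma \ref{lem:purity}.

For the second, we may start from an $\sL_\eps$-algebra $(P,d_P)$. Let $\xi$ be a fermion of degree $1$. Put $P'=\Lambda[\xi]\otimes P$, with differential $d_P+\eps\pd_\xi$ and with $\delta=-\pd_\xi$. Let $\varphi\in\sL$ act on $P'$ by $\varphi-\xi\kappa(\varphi)$. This is a dg action, because $\kappa$ is a square-zero derivation of $\sL$ that anticommutes with $d$. It satisfies \eqref{eq:ward} for $\varphi\in\sL$, with $j_B=0$. Writing $\eps'$ for a new copy of $\eps$, the differential on $P'[\eps']$ is $d_P+(\eps-\eps')\pd_\xi$. So setting $\xi=0$ and $\eps'=\eps$ is a quasi-isomorphism of $\sL_\eps$-algebras $P'[\eps']\to P$.

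It remains to find $V$ with $V^{(0)}=P'$. Consider
\[ M(I)=\Th\big(\C[z_i,dz_i]\cdot\OS(U_T)\big)\subset\Omega(I). \]
It is stable under $d$ and $\iota$, its weights are nonnegative, and $M(I)_0=L(I)$. Checking on the generators $z$, $dz$ and $d\log$ gives two more properties. Expansion at all points of $I$ takes $M(\bigsqcup_iJ_i)$ componentwise into $\Omega(I)\otimes\bigotimes_iM(J_i)$. The component $w'=0$ of \eqref{eq:expand} takes $M(I\circ_jJ)$ into $M(I)\otimes L(J)$.

Thus the weight-graded dual $\sM$ of $M$ is an $(\sR^\tw,\sL)$-bimodule, with a compatible action of $\kappa$ and with $\sM_0=\sL$. Put $V=\sM\circ_{\sL}P'$, graded by the weight of $\sM$. Define $\delta$ by the Leibniz rule from $\kappa$ on $\sM$ and $\delta$ on $P'$. Then \eqref{eq:ward} holds, $j_B\ge0$, and $V^{(0)}=P'$.
\end{proof}

\subsection{Quantized chiral rings}
A \emph{quantization} of a bosonic $\sP_3$-algebra $A$ is a graded unital associative $\C[\eps]$-bilinear product on $A[\![\eps]\!]$, completed degree by degree, such that
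\[ a\star b\equiv ab\bmod\eps,\qquad a\star b-b\star a\equiv\eps\{a,b\}\bmod\eps^2. \]

A \emph{chain model} of an $N=2$ superconformal raviolo vertex algebra $\CV$ is a chain-level algebra $(V,d)$, with the same gradings, and an isomorphism of $\sK$-algebras $H(V,d)\cong\CV$. We also require lifts of $D_B,\theta,\delta$ to $V$ that anticommute with $d$ and make $(V,d+D_B)$ an equivariant twisted algebra. The rest of the superconformal structure is not required to lift.

\begin{corollary}\label{cor:quantize}
\begin{itemize}
\item[1)] A bosonic $\sP_3$-algebra is the cohomology of an equivariant twisted chain-level raviolo vertex algebra if and only if it has a quantization.
\item[2)] Let $\CV$ be an $N=2$ superconformal raviolo vertex algebra satisfying the BPS bound, with $\CV^{(0)}$ bosonic. Then every chain model of $\CV$ determines a quantization of $A_H[\CV]$.
\end{itemize}
\end{corollary}

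\begin{proof}
Suppose $A=H(V,D)=H(V^{(0)},D)$ is bosonic. The homological perturbation lemma identifies the cohomology of $(V^{(0)}[\![\eps]\!],D+\eps\delta)$ with that of an odd differential on $A[\![\eps]\!]$. That differential must vanish. By \eqref{eq:commutator}, $\star$ then induces a quantization of $A$.

Conversely, a quantization is a $\BD_1$-algebra on which $\eps$ is injective. By Theorem \ref{thm:BD} it is the cohomology of some $V^{(0)}[\eps]$. The long exact sequence for multiplication by $\eps$ gives $H(V^{(0)})\cong A$ as $\sP_3$-algebras. This proves 1).

In 2), the odd operators $D_B$ and $\delta$ vanish on $\CV^{(0)}$, so $A_H[\CV]=\CV^{(0)}=H(V^{(0)},d)$. As $(V,d)$ is an $\sR$-algebra, \eqref{eq:stokes} and \eqref{eq:ward} give $[d+\eps\delta,\star]=0$ and $\star-\star^\op=\eps\beta+[d+\eps\delta,\ell_{-1}]$. The argument of the first paragraph therefore applies with $d$ in place of $D$.
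\end{proof}

\subsubsection{Example: free hypermultiplet}
The algebra $FH$ of \cite{GRW} is generated by bosons $Z^\alpha$ and fermions $\psi^\alpha=\theta Z^\alpha$, with $\psi^\alpha_{(0)}Z^\beta=\omega^{\alpha\beta}$ antisymmetric. We have $D_B\psi^\alpha=\pd Z^\alpha$ and $D_BZ^\alpha=\delta Z^\alpha=\delta\psi^\alpha=0$.

Let $C=\C[u,\xi]$ with $d\xi=u$, where the fermion $\xi$ has $(r,q)=(0,1)$ and $j_B=0$. Let $D_B$ and $\theta$ act on $C$ by zero, and $\delta$ by $-\pd_\xi$. Apply Section \ref{sec:wick} to $V=C\otimes FH$ with
\[ \langle\psi^\alpha,Z^\beta\rangle=\omega^{\alpha\beta}P_{12},\qquad\langle Z^\alpha,Z^\beta\rangle=\omega^{\alpha\beta}\,d\big(\xi(v-\tfrac12)\big),\qquad\langle\psi^\alpha,\psi^\beta\rangle=0. \]
Since $H(C)=\C$, we have $H(V,d)=FH$. The Ward identities need only be checked on these contractions. For $\theta$ they follow from the antisymmetry of $\omega$, and for $D_B$ from translation invariance. For $\delta$ the only nontrivial one is
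\[ \delta\langle Z^\alpha,Z^\beta\rangle=\omega^{\alpha\beta}dv=z_1\langle\psi^\alpha,Z^\beta\rangle+z_2\langle Z^\alpha,\psi^\beta\rangle. \]
So $V$ is a chain model of $FH$. We have $[Z^\alpha,Z^\beta]_\star=u\,\omega^{\alpha\beta}$, and $u-\eps=(d+\eps\delta)\xi$ is exact. The resulting quantization of $A_H[FH]=\C[Z^\alpha]$ is the Weyl algebra.

\subsubsection{Example: a Higgs branch with no chain model}
We use an example of a type due to Mathieu \cite{Mathieu}. Let $A=\C\oplus\mathfrak{so}(5)$, where $\mathfrak{so}(5)$ is bosonic of bidegree $(1,1)$, has zero product, and carries its Lie bracket. By Theorem \ref{thm:realize}, $\CV(A)$ satisfies the BPS bound and $A_H[\CV(A)]=\CV(A)^{(0)}=A$.

Suppose $A$ had a quantization. For degree reasons $A[\![\eps]\!]=A[\eps]$, so we may set $\eps=1$. We get an $11$-dimensional unital algebra $A_1$ with $A_1/\C\cong\mathfrak{so}(5)$ as Lie algebras. Its Jacobson radical maps to a nilpotent ideal of $\mathfrak{so}(5)$, so it lies in $\C\cdot1$ and is zero. Its center is likewise $\C\cdot1$. Thus $A_1$ is a matrix algebra, which is impossible since $11$ is not a square.

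By Corollary \ref{cor:quantize}, $\CV(A)$ has no chain model. Existence of a chain model is therefore a constraint on Higgs branches that does not follow from superconformal symmetry and the BPS bound.

\end{document}
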